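# Loss of the Gibbs property under heating and cooling for Ising models on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free Gibbs state of the low-temperature Ising model on a Cayley tree under an interacting Glauber dynamics. We prove that the evolved state is non-Gibbsian at all large times whenever the dynamics is hotter than the initial state. This includes dynamics which are themselves in the phase transition regime. The same holds for slightly colder dynamics and, if the initial temperature is low enough, for every dynamical temperature other than the initial one. The proof uses no cluster expansion. It rests on a conservation law for Bethe free energies, valid at every time $t\ge1$ at which the evolved state is Gibbs.

## 1 Introduction

In this paper we start the Ising model on a Cayley tree in its free (intermediate) Gibbs state at inverse temperature $\beta>\beta_c$. We run a Glauber dynamics at another inverse temperature $\alpha$, and ask whether the state at time $t$ is still a Gibbs measure.

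Such questions go back to [9]. On the lattice the Gibbs property survives for short times [18], and can be lost under independent or weakly interacting spin flips [9]. On trees, van Enter, Ermolaev, Iacobelli and Külske [8] treated $\alpha=0$. They found that the plus and minus states eventually recover the Gibbs property, while for the free state every configuration eventually becomes bad. This work has been extended to Widom–Rowlinson models [1] and to general finite alphabets [2], always for independent spin flips.

Interacting dynamics are harder, because the transition kernel has no known local representation outside the range of cluster expansions. Low-temperature dynamics is listed as an open problem in [10] and is set aside in [8]. It has been analysed for the Curie–Weiss model in [11].

We prove that the evolved free state is non-Gibbsian at all large times for **every $\beta>\beta_c$ and every $\alpha<\beta$**, on either side of $\beta_c$. We prove the same for $\alpha$ slightly larger than $\beta$, and for all $\alpha>\beta$ when $\beta$ is large. So for large $\beta$ the only dynamics under which the state is Gibbs at arbitrarily large times is the one that leaves it invariant. As far as we know, these are the first results on the loss of Gibbsianness under interacting dynamics on a tree.

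We do not look for a bad configuration. We assume the Gibbs property and deduce that two initial Gibbs states with different Bethe free energies cannot be driven together by the dynamics. For $\alpha\ne\beta$ we then construct two such states which are driven together.

Several tools come from earlier work. The recursion on path space is the dynamic cavity method [13, 17]. The entropy we use is Bowen's $f$-invariant [4, 5]; see [21] for related free energies along Glauber dynamics. Section 4 borrows field gadgets from complexity theory [12], the comparison of plus states from [20], and random obstacles from [6]. The Appendix adapts the passage from linear to nonlinear instability [15] and ideas from the theory of the joint spectral radius [22].

## 2 Background facts and notation

### 2.1 The Ising model on a Cayley tree

Let $\mathbb T$ be the tree of degree $d+1\ge3$. For an oriented edge $e$, let $\bar e$ be its reversal and $H_e$ the half-tree behind it, which contains its tail. We write $f\to e$ for the $d$ edges $f\ne\bar e$ that end at the tail of $e$. An edge $y$ has *depth* $|y|=n$ behind $e$ if it is joined to $e$ by $n$ such steps. Balls are denoted $B_n(v)$, and $B_n(e)$ is the union of the balls around the endpoints of $e$.

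Put $\theta=\tanh\beta$ and
$$\varphi(x)=\operatorname{artanh}(\theta\tanh x),\qquad \varphi'(x)=\frac{\sinh\beta\cosh\beta}{\cosh^2x+\sinh^2\beta}.$$
For $\beta>\beta_c=\operatorname{artanh}(1/d)$, let $h$ be the positive solution of $h=d\varphi(h)$. Then $d\varphi'(h)<1$. We add a subscript $\alpha$ or $\beta$ when the temperature matters.

A *boundary law* is a family of fields on oriented edges with
$$x_e=\sum_{f\to e}\varphi(x_f).\tag{2.1}$$
It takes values in $[-h,h]$ and defines a Gibbs measure $\nu_x$ which is a tree-indexed Markov chain [14, Chapter 12]. Given the spin $s$ at the head of $e$, the spin at its tail is $s'$ with probability proportional to
$$e^{(\beta s+x_e)s'}.\tag{2.2}$$
The law $x\equiv0$ gives the free state $\mu^\sharp$, which is tail trivial if $d\theta^2\le1$ [3, 16].

Let $G$ be a finite connected $(d+1)$-regular graph. We view $\mathbb T$ as its universal cover, with deck group $\Gamma$, and let $V$ and $E$ represent the orbits of vertices and of unoriented edges. *Periodic* means $\Gamma$-invariant. The *Bethe pressure* of a periodic boundary law is
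$$\mathcal P(x)=\sum_{v\in V}\log Z^x_v-\sum_{e\in E}\log Z^x_e,\tag{2.3}$$
where
$$Z_v^x=\sum_{s=\pm1}\prod_{f\text{ ends at }v}2\cosh(\beta s+x_f),\qquad Z_e^x=\sum_{s,s'=\pm1}e^{\beta ss'+x_es+x_{\bar e}s'}.$$
The expression (2.3) is stationary in the variable $x_e$ whenever $x_{\bar e}$ satisfies (2.1); see [7].

We call a boundary law $x$ *accessible* from a boundary law $x^0$ if there is $\delta>0$ with the following property. For each $e$ and $n$ one can put fields within $e^{-\delta n}$ of $x^0$ on the edges of depth $n$ behind $e$, so that the fields they produce by (2.1) converge to $x$ on $e$ and on every edge behind it as $n\to\infty$.

For $\beta>\beta_c$, every boundary law is accessible from $0$. Indeed, if $\delta<\log(d\theta)$, the values obtainable on an edge of fixed depth $m$ form an interval tending to $[-h,h]$. They can be chosen independently for different edges of that depth, and we let $m\to\infty$ slowly.

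### 2.2 Dynamics, non-Gibbsian measures, main question

Let $S(t)=S_\alpha(t)$ be the heat-bath dynamics at inverse temperature $\alpha\ge0$. Each vertex has a rate-one Poisson clock with independent uniform marks. At a ring, the mark is used to resample the spin from its Ising conditional law at $\alpha$. The flip rates lie in $[c_0,1]$, where $c_0=(1+e^{2(d+1)\alpha})^{-1}$. This construction is monotone, and the Gibbs measures at $\alpha$ are reversible [19].

Influence travels at finite speed. The probability that some self-avoiding path of length $m$ ending at a given vertex carries rings at increasing times in $[0,t]$ is at most
$$((d+1)t)^m/m!.\tag{2.4}$$

A non-null measure is *Gibbs* if it satisfies the DLR equations for a quasilocal (continuous) specification. Otherwise it has a bad configuration, that is, a point of essential discontinuity of its conditional probabilities [8, Section 2.2]. Our question is whether $\mu^\sharp S(t)$ is Gibbs.

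### 2.3 Marginals and $\eta$-dependent messages

Fix $t>0$, and write $\eta$ for the configuration at time $t$. Constants $c,C$ may depend on $t$ and on $G$. The constant $C_0$ depends only on $d$ and $\alpha$.

Paths are step functions $\xi:[0,t]\to\{\pm1\}$, and $J(\xi)$ is their number of jumps. We write $d\xi$ for the finite measure under which $\xi(0)$ has counting measure and $\xi$ flips at rate one. If a vertex has path $\xi$ and its neighbours have paths $\xi_0,\dots,\xi_d$, let $c(r)$ be its flip rate at time $r$, and put
$$\psi(\xi;\xi_0,\dots,\xi_d)=e^{\int_0^t(1-c(r))dr}\prod_{\text{jumps }r\text{ of }\xi}c(r-)\ \in\ [c_0^{J(\xi)},e^t].$$
By Girsanov's formula, on a finite tree with prescribed boundary paths and given initial spins, the joint density of the paths is the product of the factors $\psi$.

**Lemma 2.1.**

(a) *For $t\ge1$ and any initial law, every conditional probability of one spin of $\eta$, given finitely many others, is at least $e^{-C_0}$.*

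(b) *Run the dynamics in $H_e$ with the path $\xi'$ at the head of $e$ prescribed. For every cylinder event $\mathcal E$ of $\eta$ and all paths $\xi',\xi''$, we have $P_{\xi'}(\mathcal E)\le CP_{\xi''}(\mathcal E)$.*

**Proof.** By (2.4) we may work on a finite tree with a fixed initial configuration. Run the dynamics for time $\tau$ and condition on an event $\mathcal E$ of the final configuration. Let $J_v$ be the number of jumps at $v$, and $J_{\partial v}$ the total number at those neighbours whose paths are not prescribed.

The factors $\psi$ which contain the path at $v$ have product between $c_0^{J_v+J_{\partial v}}$ and $e^{(d+2)\tau}$. So, given all other paths and the final spin at $v$, the expectation of $e^{\kappa J_v}$ is at most $C(\kappa,\tau)c_0^{-J_{\partial v}}$. Take $\kappa=2(d+1)\log(1/c_0)$. By Jensen's inequality, the finite number $n=\max_v\mathbb E[J_v\mid\mathcal E]$ satisfies $\kappa n\le\log C(\kappa,\tau)+\kappa n/2$. Hence $n$ is bounded in terms of $\tau,d,\alpha$.

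For (a), condition on the configuration at time $t-1$ and take $\tau=1$. Given the other paths, each final value at $v$ has probability at least a constant times $c_0^{J_{\partial v}}$. For (b), changing the prescribed path changes only the factor $\psi$ at the tail $u$ of $e$, and multiplies it by at least $e^{-t}c_0^{J_u}$. In both cases Jensen's inequality finishes the proof. ∎

A *message* is a bounded function $M(\xi,\xi')$ of two paths. For $a=\pm1$ define
$$T_a(M_1,\dots,M_d)(\xi,\xi')=1_{\{\xi(t)=a\}}\int\psi(\xi;\xi',\xi_1,\dots,\xi_d)\prod_{i=1}^d e^{\beta\xi(0)\xi_i(0)}M_i(\xi_i,\xi)\,d\xi_i,$$
$$\langle M,N\rangle=\iint e^{\beta\xi(0)\xi'(0)}M(\xi,\xi')N(\xi',\xi)\,d\xi\, d\xi'.$$
The form $Z_a(M_0,\dots,M_d)=\langle T_a(M_1,\dots,M_d),M_0\rangle$ is symmetric in all its arguments.

Given a boundary law $x$, start $H_e$ in the chain (2.2), with weight $e^{x_es}$ for the spin at the tail $u$ of $e$. For a cylinder $\mathcal E$ which fixes finitely many spins of $\eta$ in $H_e$, define
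$$M_e^{x,\mathcal E}(\xi,\xi')\,d\xi=2\cosh(x_e)\,P_{\xi'}(\text{path at }u\in d\xi,\ \mathcal E).$$
We write $M_e^x$ when no spin is fixed. By Girsanov's formula and (2.4), $M^{x,\mathcal E}_e$ is a positive multiple of $T_a$ applied to the corresponding messages on the edges $f\to e$. Here $a$ is the spin fixed at $u$, and $T_++T_-$ is used if that spin is not fixed. In the same way $\rho_x=\nu_xS(t)$ satisfies
$$\rho_x(\mathcal E\cap\mathcal E')=\frac{\langle M_e^{x,\mathcal E},M_{\bar e}^{x,\mathcal E'}\rangle}{Z_e^x},\qquad
\rho_x\Big(\{\eta_v=a\}\cap\bigcap_i\mathcal E_i\Big)=\frac{Z_a(M_{f_0}^{x,\mathcal E_0},\dots,M_{f_d}^{x,\mathcal E_d})}{Z_v^x},\tag{2.5}$$
where $f_0,\dots,f_d$ are the edges ending at $v$.

Fix a periodic boundary law $x^0$, and normalise messages on $e$ by $\ell_e(M)=\langle M,M^{x^0}_{\bar e}\rangle=1$. Let $K_e=K_e(x^0)$ be the closed convex hull in $L^\infty$ of the normalised messages $M_e^{x^0,\mathcal E}$. It depends only on the orbit of $e$.

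**Lemma 2.2.** *On the sets $K_e$, the quantities $\|M\|_\infty$, $\langle M,N\rangle$ and $\ell_e(T_a(M_1,\dots,M_d))$ lie in $[c,C]$. The normalised map $F_a=T_a/(\ell_e\circ T_a)$ sends $\prod_{f\to e}K_f$ into $K_e$. Four steps of the recursion map bounded sets of $L^\infty$ to precompact sets of $L^\infty$, and $K_e$ is compact.*

**Proof.** By Lemma 2.1(b), $\int M_f^{x^0,\mathcal E}(\xi_i,\xi)d\xi_i$ varies with $\xi$ by at most a bounded factor. Insert this in the definition of $T_a$. Up to a scalar multiple, each $M^{x^0,\mathcal E}_e$ then lies between $c\,c_0^{J(\xi)}1_{\{\xi(t)=a\}}$ and $C$, for at least one sign $a$. The bounds and the invariance follow by multilinearity.

The kernel of $T_a$ is bounded, so it can be approximated in $L^1$ by uniformly bounded kernels that are constant on products of cells of a finite partition of path space. With such a kernel the output depends on $\xi'$ only through its cell. After two steps it depends only on the cells of $\xi$ and $\xi'$. Hence two steps send bounded sets of $L^\infty$ to bounded sets which are precompact in $L^1$, and therefore in $L^d$. By Hölder's inequality, two further steps form a bounded multilinear map from $L^d$ to $L^\infty$.

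Finally, every normalised $M^{x^0,\mathcal E}_e$ is a bounded multiple of the output of four steps applied to normalised messages. So $K_e$ is compact. ∎

**Lemma 2.3.** *If $x$ is accessible from $x^0$, then the normalised message $M_e^x$ lies in $K_e(x^0)$.*

**Proof.** Let $k=\lfloor\varepsilon n\rfloor$. For each edge $f$ of depth $n$, choose a vertex $v_f\in H_f$ at distance $k$ from the tail of $f$. Tilt the $x^0$-process in $H_e$ by
$$w=\prod_f(1+s_f\eta_{v_f}),\qquad |s_f|\le\tfrac12 .$$
The resulting normalised message lies in $K_e$.

Let $\tilde\eta_f$ be the spin at $v_f$ at time $t$ when all spins outside $B_{k/2}(v_f)$ are frozen at $+1$, and define $\tilde w$ using these spins. We have $\tilde\eta_f=\eta_{v_f}$ outside an event which depends only on the clocks in that ball. By (2.4) its probability $p$ satisfies $d^np\to0$.

Let $I$ be the set of $f$ for which this event occurs. Then $w\le3^{|I|}\tilde w$. Under the tilt $\tilde w$, given the initial spins, these events are independent and have probability at most $3p$. Therefore
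$$\mathbb E|w-\tilde w|\le2\big((1+9p)^{d^n}-1\big)\mathbb E\tilde w=o(1)\,\mathbb E\tilde w,$$
uniformly in the prescribed path $\xi'$.

The tilt $\tilde w$ does not affect the clocks and marks up to depth $n$. On the initial spins up to that depth it only shifts the fields $x_f^0$. The expectation of $\tilde\eta_f$ is increasing in the initial configuration, and rises by at least $2e^{-t}$ when the spin at $v_f$ is raised. Couple monotonically the chains (2.2) started from the two values at the tail of $f$. They differ at $v_f$ with probability at least $\varphi'(h)^k$. So varying $s_f$ produces every shift of size at most $c\,\varphi'(h)^k$.

For small $\varepsilon$ and large $n$ this exceeds $e^{-\delta n}$. By accessibility and (2.4), we can make the tilted messages converge to the normalised $M_e^x$ in $L^1$. Since $K_e$ is compact, it contains the limit. ∎

### 2.4 Entropy of periodic processes

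For a $\Gamma$-invariant process $Y$ with finitely many values, put $Y^R_v=Y_{B_R(v)}$ and
$$F(Y)=\sum_{v\in V}H(Y_{B_1(v)})-\sum_{e\in E}H(Y_{B_0(e)}),\qquad f(Y)=\lim_{R\to\infty}F(Y^R),$$
where $H$ is Shannon entropy. A *factor* is a $\Gamma$-equivariant measurable function. The next lemma is a version of results of Bowen [4, 5].

**Lemma 2.4.**

(a) *$F(Y^R)$ is nonincreasing in $R$, and constant if $Y$ is a Markov chain.*

(b) *$f(X,Y)\le f(Y)+\sum_{v\in V}H(X_v\mid Y_v)$.*

(c) *If $X$ is a Markov chain and $Y$ is a factor of $X$ and independent i.i.d. labels, then $F((X,Y)^R)\ge f(X)$ for all $R$.*

**Proof.** For any process $Z$, the chain rule gives
$$H(Z_{B_1(v)}\mid Y_{B_1(v)})\le H(Z_v\mid Y_{B_1(v)})+\sum_{u\sim v}H(Z_u\mid Z_v,Y_u,Y_v),$$
$$H(Z_u,Z_v\mid Y_u,Y_v)\ge H(Z_u\mid Z_v,Y_u,Y_v)+H(Z_v\mid Z_u,Y_u,Y_v).$$
Hence
$$F(Y,Z)\le F(Y)+\sum_{v\in V}H(Z_v\mid Y_{B_1(v)}).\tag{2.6}$$
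In particular, adjoining the blocks $X^1,X^2,\dots$ of a component $X$ one after another does not increase $F$. This gives the monotonicity in (a), and also (b).

For a Markov chain, the entropy of a finite subtree is the sum of the vertex entropies minus the mutual informations across its edges. A subtree has one more vertex than it has edges, so each such term occurs with net multiplicity one in $F(Y^R)$. This completes (a).

For (c), by approximation we may assume that the labels $U$ take finitely many values and that $Y_v$ is a function of $W=(X,U)$ on $B_r(v)$. With $Z=(X,Y)^R$, (2.6) and (a) give
$$F(Z)+\sum_{v\in V}H(U_v)\ge F(Z,U)\ge F(W^{R+r})=f(X)+\sum_{v\in V}H(U_v).\qquad∎$$

## 3 Results: a conservation law; non-Gibbsianness of the evolved $\mu^\sharp$

**Theorem 3.1.** *Let $d\ge2$ and $\beta>\beta_c$. There are $\delta(\beta,d)>0$ and $\beta_1(d)<\infty$ such that, in each of the cases*

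(a) *$0\le\alpha<\beta$,*

(b) *$\beta<\alpha<\beta+\delta(\beta,d)$,*

(c) *$\beta\ge\beta_1(d)$ and $\alpha>\beta$,*

*the measure $\mu^\sharp_\beta S_\alpha(t)$ is non-Gibbsian for all sufficiently large $t$.*

**Remark 3.2.** The idea is as follows. At time zero, $\mathcal P(x)-f(\nu_x)$ is minus the mean energy of $\nu_x$, and changing one spin changes the energy by a bounded amount. The next theorem extends this bound to times at which the evolved measure is Gibbs. The pressure in it remains that of the *initial* state, and the constant does not depend on time.

**Theorem 3.3.** *Let $\beta>\beta_c$, $\alpha\ge0$ and $t\ge1$, and suppose that $\mu^\sharp S(t)$ is Gibbs. Let $x^0,x^1,x^2$ be periodic boundary laws such that $\nu_{x^0}$ is tail trivial and $x^1,x^2$ are accessible from $x^0$. Then every $\Gamma$-invariant coupling $(\eta^1,\eta^2)$ of $\nu_{x^1}S(t)$ and $\nu_{x^2}S(t)$ satisfies*
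$$\Big|\big(\mathcal P(x^1)-f(\eta^1)\big)-\big(\mathcal P(x^2)-f(\eta^2)\big)\Big|\le C_0\sum_{v\in V}P(\eta^1_v\ne\eta^2_v).$$

The states to which we apply this are constructed in Section 4.

**Proposition 3.4.** *In each case of Theorem 3.1 there are a graph $G$, periodic boundary laws $x^0,x^1,x^2$ at $\beta$, and a periodic Markov chain $\pi$ which is Gibbs at $\alpha$, such that:*

(i) *$\nu_{x^0}$ is tail trivial and $x^1,x^2$ are accessible from $x^0$;*

(ii) *$\mathcal P(x^1)\ne\mathcal P(x^2)$;*

(iii) *$\nu_{x^1}$ and $\nu_{x^2}$ are weak limits of factors of i.i.d. labels;*

(iv) *if samples of $\nu_{x^i}$ and $\pi$ evolve under $S_\alpha$ with the same clocks and marks, their probability of disagreeing at any given vertex tends to zero.*

**Proof of Theorem 3.1.** Evolve independent samples of $\nu_{x^1}$, $\nu_{x^2}$ and $\pi$ with the same clocks and marks, and call the results $\eta^1,\eta^2,\eta'$. We claim that $f(\eta^i)\to f(\pi)$ as $t\to\infty$.

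By (iv) and Lemma 2.4(a), $f(\eta^i)\le F(\eta^i)\to F(\pi)=f(\pi)$.

For the lower bound, first replace $\nu_{x^i}$ by a factor of i.i.d. labels. The stationary process, together with its ring times, is reversible. It can therefore be generated backwards from $\eta'$ and independent labels. Given its paths and ring times, the marks are independent and uniform on known intervals. So all clocks and marks, and hence $\eta^i$, are a factor of $\eta'$ and independent labels.

Lemma 2.4(c) gives $F((\eta',\eta^i)^R)\ge f(\pi)$ for every $R$. By (iii) and (2.4) this inequality passes to the initial law $\nu_{x^i}$. Lemma 2.4(b) and (iv) now give
$$f(\eta^i)\ge f(\pi)-\sum_{v\in V}H(\eta'_v\mid\eta^i_v)\to f(\pi).$$

If $\mu^\sharp S(t)$ were Gibbs along a sequence $t\to\infty$, Theorem 3.3 would give $\mathcal P(x^1)=\mathcal P(x^2)$. This contradicts (ii). ∎

For the rest of this section we make the assumptions of Theorem 3.3, and write $K_e=K_e(x^0)$ and $\rho_0=\nu_{x^0}S(t)$.

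We identify messages which no observation can distinguish. Let $X_e$ be the closed span of $K_e$, divided by the subspace of those $M$ with $\langle M,N\rangle=0$ for all $N\in K_{\bar e}$. By the symmetry of $Z_a$, the maps $T_a$ and the pairing descend to these Banach spaces. From now on $K_e$ denotes its image in $X_e$.

**Lemma 3.5.** *Apply $n$ steps of the maps $F_{\eta_v}$ to arbitrary inputs from the sets $K_y$ at depth $n$. The diameter of the set of outputs in $X_e$ tends to zero, uniformly in $\eta$. The outputs therefore converge to a continuous function $M_e(\eta)$ of $\eta|_{H_e}$.*

**Proof.** Let $\gamma$ be a quasilocal specification for $\mu^\sharp S(t)$. Since $x^0$ is accessible from $0$, we can apply Lemma 2.3 to the edges entering larger and larger balls. It shows that $\rho_0$ is a weak limit of tilts of $\mu^\sharp S(t)$ by functions of more and more distant spins. As $\gamma$ is continuous, $\rho_0$ is consistent with $\gamma$.

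Also, $\rho_0$ is tail trivial. The initial spins, clocks and marks together have trivial tail. By (2.4), with probability tending to one, the spins of $\eta$ outside $B_{2n}(v)$ are determined by these data outside $B_n(v)$.

Suppose the lemma fails. By compactness, two sequences of outputs for the same configurations $\eta^n$ have distinct limits in $X_e$. These limits are separated by pairing with some $M_{\bar e}^{x^0,\mathcal E}$. This pairing is a ratio of positive multi-affine functions of the inputs, so we may take all inputs to be normalised messages $M^{x^0,\mathcal E'}_y$. By (2.5) we obtain cylinders $\mathcal E_n,\mathcal E_n'$ in $H_e$, both prescribing $\eta^n$ below depth $n$, with
$$|\rho_0(\mathcal E\mid\mathcal E_n)-\rho_0(\mathcal E\mid\mathcal E'_n)|\ge c.$$

Pass to a subsequence along which $\eta^n\to\eta$ and the two conditional laws on $H_{\bar e}$ converge, to $P$ and $P'$ say. Then $P\ne P'$. Both are Gibbs measures for $\gamma$ on $H_{\bar e}$ with boundary condition $\eta$ on $H_e$. By (2.5) and Lemma 2.2, both are bounded by $C\rho_0$. Hence $(P+P')/2$ is tail trivial, and so it is extremal [14, Theorem 7.7]. This forces $P=P'$, a contradiction. ∎

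Put $Z_v(\eta)=Z_{\eta_v}(M_{f_0}(\eta),\dots,M_{f_d}(\eta))$ and $Z_e(\eta)=\langle M_e(\eta),M_{\bar e}(\eta)\rangle$. Define the continuous function
$$\Phi(\eta)=\sum_{v\in V}\log Z_v(\eta)-\sum_{e\in E}\log Z_e(\eta).$$

**Lemma 3.6.** *For $i=1,2$ we have $\mathbb E\Phi(\eta^i)=\mathcal P(x^i)-f(\eta^i)$.*

**Proof.** Let $M^R_e$ be the message $M_e^{x^i,\mathcal E}$, where $\mathcal E$ fixes $\eta^i$ on $H_e$ up to depth $R$. Apply (2.5) to the sets $B_{R+1}(v)$ and $B_R(e)$. This gives
$$F((\eta^i)^R)=\mathcal P(x^i)-\mathbb E\Big[\sum_{v\in V}\log Z_{\eta^i_v}(M^R_{f_0},\dots,M^R_{f_d})-\sum_{e\in E}\log\langle M^R_e,M^R_{\bar e}\rangle\Big].$$
Each orbit of oriented edges occurs once in each of the two sums. By invariance, we may therefore normalise the messages without changing the expectation. By Lemmas 2.3 and 3.5, the normalised messages converge uniformly to $M_e(\eta^i)$ as $R\to\infty$. ∎

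It remains to bound the change of $\mathbb E\Phi$. Continuity alone does not make the influence of distant spins summable, so we first modify the configuration far away.

Fix, for each orbit of oriented edges $e$, a finite list of configurations on $H_e$. Close each edge of $\mathbb T$ independently with probability $p$, and give each orientation of a closed edge an independent uniform element of its list. The *screened configuration* $\eta^{[v]}$ equals $\eta$ on the open cluster of $v$. Behind each closed edge pointing into that cluster, it equals the element given to that edge.

We show in the Appendix that the lists can be chosen with the following property. For every $p\in(0,1)$ there are $C$ and $q<1$ such that, for all $\eta$, all $e$ with head $v$, and all $N\in K_{\bar e}$,
$$\mathbb E\Big[1_{\{e\text{ open}\}}\sum_{u\in H_e\text{ at depth }n}\big|\nabla_u\langle M_e(\eta^{[v]}),N\rangle\big|\Big]\le Cq^n.\tag{3.1}$$
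Here $\nabla_u$ is the change caused by flipping $\eta_u$.

**Lemma 3.7.** $|\mathbb E\Phi(\eta^2)-\mathbb E\Phi(\eta^1)|\le C_0\sum_{v\in V}P(\eta^1_v\ne\eta^2_v)$.

**Proof.** Take the screening independent of $(\eta^1,\eta^2)$, and put
$$\Phi_v^p(\eta)=\log Z_v(\eta^{[v]})-\tfrac12\sum_{e\ni v\text{ open}}\log Z_e(\eta^{[v]}).$$
By continuity, $\sum_{v\in V}\mathbb E\Phi_v^p(\eta^i)\to\mathbb E\Phi(\eta^i)$ as $p\to0$. It is enough to prove the bound for each fixed $p$.

Interpolate between $\eta^1$ and $\eta^2$ by switching each spin independently with probability $\lambda$. Let $\Delta_u$ denote the change caused by switching the spin at $u$ from $\eta^1_u$ to $\eta^2_u$.

Let $u\ne v$, and let $e$ enter $v$ from the direction of $u$. Then $Z_v/Z_e$ is the normalising constant of $M_{\bar e}$, which does not depend on the spin at $u$. Thus
$$\Delta_u\log Z_v=\Delta_u\log Z_e.\tag{3.2}$$
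The message $M_{\bar e}$ is independent of the screening in $H_e$. By (3.1), the terms in (3.2) are therefore absolutely summable over $u$ in expectation, with uniformly small tails.

We may now apply Russo's formula to the switches in a finite ball and let the ball grow. Exchanging $u$ and $v$ by $\Gamma$-invariance, we obtain
$$\sum_{v\in V}\mathbb E[\Phi_v^p(\eta^2)-\Phi_v^p(\eta^1)]=\int_0^1\sum_{v\in V}\sum_{u\in\mathbb T}\mathbb E\Delta_u\Phi^p_v\,d\lambda=\int_0^1\sum_{u\in V}\mathbb E\sum_{v\in\mathbb T}\Delta_u\Phi_v^p\,d\lambda.$$
Only vertices in the open cluster of $u$ contribute to the last sum, and they all see the same screened configuration. By (3.2) everything cancels except $\Delta_u\log Z_u$.

This term vanishes if $\eta_u^1=\eta_u^2$. Otherwise, by (2.5), it is a limit of conditional log-odds of one spin under $\rho_0$. Lemma 2.1(a) bounds it by $C_0$. ∎

Lemmas 3.6 and 3.7 prove Theorem 3.3.

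## 4 Inhomogeneous initial states

We now prove Proposition 3.4. The graph $G$ consists of a core, two large reservoirs in the plus and minus phases, and finite trees which connect them. The core will have two stable states at $\beta$ and only one at $\alpha$.

We first construct the connecting trees. Their leaves carry signs, and all their other vertices have $d$ children. The *output* at a given temperature is the root field obtained from (2.1) with leaf fields $\pm h$.

**Lemma 4.1.** *Let $|a|<h_\beta$ and $\delta>0$. There is such a tree whose output at $\beta$ is within $\delta$ of $a$. If $\alpha>\beta_c$ and $\alpha\ne\beta$, we can also require its output at $\alpha$ to be within $\delta$ of $h_\alpha$.*

**Proof.** Changing one input of a complete tree of depth $n$ changes the output by $O(\theta^n)$. Changing the leaves one at a time from minus to plus proves the first claim.

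Let $\mathcal S$ be the closure of the set of output pairs at $(\beta,\alpha)$. It is symmetric under a global sign change, and closed under the two recursions applied together. Its first projection is $[-h_\beta,h_\beta]$.

Suppose that $\mathcal S$ contains a pair with opposite signs. Iteration then gives $(-h_\beta,h_\alpha)\in\mathcal S$. Replacing such inputs by $(h_\beta,h_\alpha)$ one at a time gives $(a,h_\alpha)\in\mathcal S$, as required.

Suppose instead that there is no such pair. Then there is no pair with exactly one zero coordinate either. For example, $(0,x')$ with $x'>0$ would give $(0,h_\alpha)$, and a single input $(-h_\beta,-h_\alpha)$ among these in a deep tree would give opposite signs. In particular $(0,0)\in\mathcal S$.

Combining $(x,x')$, $-(y,y')$ and $d-2$ zeros shows that $x-y$ and $x'-y'$ always have the same sign. So $\mathcal S$ is the graph of a strictly increasing function $g$, with
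$$g(\varphi_\beta(x)+\varphi_\beta(y))=\varphi_\alpha(g(x))+\varphi_\alpha(g(y)).$$
Taking $y=0$ gives $g\circ\varphi_\beta=\varphi_\alpha\circ g$. Hence $g$ is additive, and so linear, near zero. Differentiating at zero gives $\theta_\beta=\theta_\alpha$, a contradiction. ∎

Define
$$\vartheta=\sup_{x<h}\frac{\varphi(h)-\varphi(x)}{h-x}.$$
This is continuous in $\beta>\beta_c$ and satisfies $\vartheta<\theta$. Moreover $\vartheta\le2/(d+1)$. For $x\ge0$ this follows from concavity. For $x=-y\in[-h,0]$ it follows from $h=d\varphi(h)$ and $\varphi(y)\le\min(y,\varphi(h))\le(2y+(d-1)\varphi(h))/(d+1)$. Below $-h$ the slope of $\varphi$ is less than $1/d$.

For $\alpha\le\beta_c$ we put $\vartheta_\alpha=1/d$. Then $\vartheta_\alpha<\theta_\beta$ in case (a), and in case (b) if $\delta(\beta,d)$ is small. In case (c) we take $\beta_1$ so large that $d\theta_\beta^2>1$.

A *core* $\mathcal C$ is a subdivision, with at least one new vertex, of a finite connected $(d+1)$-regular multigraph. Let $b$ be the spectral radius of its non-backtracking matrix, which is irreducible.

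**Lemma 4.2.** *There is a core with $\vartheta_\alpha b<1<\theta_\beta b$. If $d\theta_\beta^2>1$, we can also arrange that $\theta_\beta^2b<1$ and that $1/\theta_\beta$ is not an eigenvalue of that matrix.*

**Proof.** If $d\theta^2>1$, join two vertices by $d+1$ paths of length $l$, where $l\ge2$ is maximal with $d\theta^l>1$. The eigenvalues $z$ satisfy $z^l\in\{\pm d,\pm1\}$. So $b=d^{1/l}$ and $\vartheta_\alpha b\le2\sqrt d/(d+1)<1$. The other claims follow from the choice of $l$.

Otherwise we have $\vartheta_\alpha<\theta$. Start from a regular graph of girth $k$, and give its edges lengths $l_e=1$. Let $r(w)$ be the spectral radius of its non-backtracking matrix with weights $w^{l_e}$. For the subdivided graph, $wb-1$ has the same sign as $r(w)-1$. Initially $r(\theta)=d\theta>1$.

Increase the lengths in turn, one unit at a time. A non-backtracking path uses a given edge at most once in $k$ steps, so each increase multiplies $r(\theta)$ by at least $\theta^{1/k}$. Stop when $1<r(\theta)\le\theta^{-1/k}$. For large $k$ at least one edge has been subdivided, and $r(\vartheta_\alpha)\le(\vartheta_\alpha/\theta)r(\theta)<1$. ∎

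**The graph $G$.** Take a small $a>0$ and then a much smaller $\delta$. Join each new vertex of the core to the roots of $d-1$ copies of the tree from Lemma 4.1. Extend every leaf to a complete tree of large depth $L_1$ whose leaves have the same sign. This does not change the outputs.

We may assume that the number of leaves of each sign is even. This is automatic for odd $d$, and for even $d$ we can extend one more leaf.

Take two connected $(d+1)$-regular graphs of girth at least $n_0$. Delete from them edges at mutual distance at least $n_0$, and call the results $\mathcal D^+$ and $\mathcal D^-$. Identify the endpoints of the deleted edges with the plus and minus leaves, respectively. The number $n_0$ is chosen last, as large as needed.

The next discussion applies at $\beta$, and also at $\alpha$ if $\alpha>\beta_c$. Choose $\varepsilon\in(0,h)$ with $\kappa=\varphi'(h-\varepsilon)<1/d$. Put $\lambda=\max(\vartheta,d\kappa)<1$, and choose $L$ with
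$$4\beta\lambda^{L-1}+2L\varepsilon\lambda^L\le\varepsilon/2.\tag{4.1}$$
A deficit $z=(h-x)^+$ contributes at most $\min(\vartheta z,2\beta)$ to the next deficit, and at most $\kappa z$ if $z\le\varepsilon$. Following the paths from two exceptional inputs, (4.1) gives:

$(*)$ If all but at most two inputs of $L$ steps of (2.1) are at least $h-\varepsilon$, the output is at least $h-\varepsilon/2$.

The pair $(\varepsilon,L)$ can be chosen locally uniformly in the temperature. For all large $\beta$ we can take $\varepsilon=\beta/4$ and one fixed $L$, because then $\lambda\le2/3$.

By *edges of* $\mathcal D^+$ we mean oriented edges with tail in $\mathcal D^+$. The *inputs* of $\mathcal D^+$ are the edges entering it, and its *outputs* are the edges leaving it. An edge of $\mathcal D^+$ is *clean* if no input lies within depth $L$ behind it. For large $n_0$, at most one edge at depth $L$ behind a clean edge is not clean.

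**Lemma 4.3.** *Fix fields in $[-\infty,h]$ on the inputs of $\mathcal D^+$. From any initial values which are at least $h-\varepsilon$ on clean edges, the recursion on $\mathcal D^+$ converges to its maximal solution. As $n_0\to\infty$, the outputs of this solution tend to $h$ and their derivatives in the inputs tend to zero, uniformly.*

**Proof.** By $(*)$, the condition on clean edges is preserved by $L$ steps. At intermediate steps, the bound $h-\varepsilon$ still holds on edges with no input within depth $2L$. A path of length $n\ll n_0$ contains at most $2L+1$ other edges. So $n$ steps have Lipschitz constant at most $\kappa^{-2L-1}(d\kappa)^n$ in the supremum norm.

For a suitable multiple $n$ of $L$, independent of $n_0$, this is at most $1/2$. This gives the convergence, and a uniform bound on the derivatives of the solution. An output has no input within depth $n_0/2$ behind it. Its deficit and its derivatives are therefore $O((d\kappa)^{n_0/3})$. ∎

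The mirror statement holds for $\mathcal D^-$. Call a periodic boundary law *admissible* if it is the maximal solution on $\mathcal D^+$ and the minimal one on $\mathcal D^-$, given its own inputs.

Let $u_j$ be the fields on the edges leaving the core, and $o_j$ those on the reverse edges. By Lemma 4.3 and the contraction principle, $u$ determines the admissible solution outside the core. As $n_0\to\infty$, each function $o_j(u)$ converges in $C^1$ to the output of its tree. Admissible laws thus correspond to fixed points of a $C^1$-small perturbation of the recursion on the core with constant fields $o_j$.

Let $\underline x$ be the maximal solution on $\mathcal D^+$ with all inputs $-\infty$. Iterating from $\underline x$, extended by $-\infty$, gives the smallest admissible law $x^{\min}$. Symmetrically there is a largest one, $x^{\max}$. Every periodic boundary law between them is admissible.

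We next show how the dynamics reaches $\nu_{x^{\min}}$. Give the vertices above $\mathcal D^+$ external fields $g_v\in[-\infty,0]$, and freeze all other spins at $-1$. Let $\pi^g$ be the maximal Gibbs measure of this system. We allow two choices of $g$:

- a constant field with $d^L|g|\le\varepsilon/2$;
- independent fields equal to $-\infty$ with probability $q_0=d^{-3L}/4$, and to $0$ otherwise.

In the second case we also average over $g$.

**Lemma 4.4.** *Let $\pi^g$, $x^{\min}$ and the dynamics all be taken at the same inverse temperature, larger than $\beta_c$. Then $\pi^g\le\nu_{x^{\min}}$ stochastically, and $\pi^gS(t)\to\nu_{x^{\min}}$.*

**Proof.** The boundary law of $\pi^g$ is at most $\underline x\le x^{\min}$. Comparing the kernels (2.2) outwards from a core vertex gives the domination. Since $\nu_{x^{\min}}$ is stationary, only a lower bound on the limit is needed.

Let $\pi^{g,n}$ be the maximal Gibbs measure when the fields and the freezing are kept only outside a ball $B_n$. The corresponding dynamics lies below $S(t)$, and is reversible for $\pi^{g,n}$. Its invariant functions in $L^2(\pi^{g,n})$ have zero Dirichlet form. They are thus tail measurable, and so constant. Since $\pi^g$ has a bounded density with respect to $\pi^{g,n}$, this dynamics carries $\pi^g$ to $\pi^{g,n}$. It remains to bound $\pi^{g,n}$ from below as $n\to\infty$.

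Call a clean edge *low* if its field is below $h-\varepsilon$. By $(*)$, an edge can be low only if two clean edges at depth $L$ behind it are low, or if a field $-\infty$ occurs in between. Different branches are independent. Starting the recursion from $+\infty$, induction shows that each clean edge is low with probability at most $q=d^{-2L}/2$. Indeed $(d^Lq)^2+d^Lq_0\le q$.

Inside $B_n$ the external fields are absent. After $j$ further blocks of $L$ steps, the bound therefore improves to $2^{-2^j}$. With probability tending to one, no inward edge at distance $\lfloor n/2\rfloor$ from the centre is low.

The fields near the centre then dominate the iterates of (2.1) started from $h-\varepsilon$ on clean edges and from $-\infty$ elsewhere. By Lemma 4.3, the lower limit of these iterates is at least $\underline x$ on $\mathcal D^+$. It is also a supersolution of (2.1), and so it is at least $x^{\min}$. ∎

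**Proof of Proposition 3.4.**

*The states at $\beta$.* With all $o_j=0$, the recursion on the core is odd, increasing and strictly concave on positive fields. Since $\theta b>1$, it has exactly one nonzero nonnegative fixed point $x^*$. All its fixed points lie between $-x^*$ and $x^*$, and by strict concavity its Jacobian at $\pm x^*$ has spectral radius less than one.

For small $a,\delta$ and large $n_0$, every admissible law is close on the core to one of these fixed points. Exactly one is close to each of $-x^*$ and $x^*$. These two are $x^1=x^{\min}$ and $x^2=x^{\max}$.

*Proof of (i).* If $d\theta^2\le1$, take $x^0=0$.

Otherwise the fixed point $0$ is nondegenerate by Lemma 4.2. So there is exactly one admissible law $x^0$ close to $0$ on the core. The Jacobian $\mathcal J$ of (2.1) on $G$ at $x^0$ is nonnegative and irreducible. Its spectral radius exceeds one, as that of its core block does. Let $w$ be its Perron vector, with $\max w=1$.

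There are $s_0>0$ and $r>1$ such that, for $0<s\le s_0$, the recursion maps $x^0+sw$ above $x^0+rsw$. By irreducibility $x^0<x^2$ on every edge, so we may assume $x^0+s_0w\le x^2$. Starting from $s=r^{-n/3}$, the iterates exceed $x^0+s_0w$ within $n/2$ steps. They then approach an admissible law strictly above $x^0$, which can only be $x^2$. So $x^2$ is accessible from $x^0$, and likewise $x^1$.

For tail triviality, let $A$ be the Hellinger affinity of the two laws $P_\pm$ of the distant spins in $H_f$, given the spin at the tail of $f$. Let $Q_\pm$ be their laws given the spin at the head. Write $p(\cdot|\cdot)$ for the kernel (2.2), and put $k_s=\sqrt{p(s|+)p(s|-)}$ and $k=k_++k_-$. Then
$$Q_+Q_-=(k_+P_++k_-P_-)^2+(1-k^2)P_+P_-,\qquad 1-k^2=\theta\varphi'(x^0_f).$$
By Minkowski's inequality, passing through $f$ multiplies $1-A^2$ by at most $\theta\varphi'(x_f^0)$. Affinities multiply over branches, so these quantities obey a linear inequality with matrix $\theta\mathcal J$.

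The core block of $\theta\mathcal J$ has spectral radius at most $\theta^2b<1$. The remaining block has spectral radius less than one by Lemma 4.3. The total weight of excursions from the core back to the core is bounded by $\partial o/\partial u$, which tends to zero. Hence $\theta\mathcal J$ has spectral radius less than one. All the affinities tend to one with the distance, and $\nu_{x^0}$ is tail trivial.

*Proof of (ii).* Let $\Psi(u)$ be the sum of the terms in (2.3) that do not belong to the core, evaluated at the admissible solution outside the core. By stationarity, its gradient comes only from the dependence of $o$ on $u$ in the terms of the connecting edges. So $\nabla\Psi\to0$ as $n_0\to\infty$.

As $\delta\to0$ and $n_0\to\infty$, the difference $\mathcal P(x^2)-\mathcal P(x^1)$ therefore converges to the corresponding difference for the core alone, with all $o_j=a$. That difference vanishes at $a=0$ by symmetry. By stationarity its derivative at $a=0$ is $2\theta\sum_jm_j$, where $m_j>0$ is the magnetisation in the state $x^*$ at the core end of the $j$-th connecting edge. This proves (ii) for small $a>0$.

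*Proof of (iii).* At $\beta$ and with $g=0$, the measure $\pi^g$ is the limit of its own dynamics started from all plus. It is thus a weak limit of factors of i.i.d. labels. By Lemma 4.4 so is $\nu_{x^1}$. The mirror argument applies to $\nu_{x^2}$.

*Proof of (iv).* If $\alpha\le\beta_c$, take for $\pi$ the unique Gibbs measure. The processes started from all plus and from all minus both converge to it [19], and monotonicity gives (iv).

Let $\alpha>\beta_c$. At $\alpha$ all $o_j$ are close to $h_\alpha$. The deficits $z=h_\alpha-x$ of an admissible law on the core satisfy
$$z_e\le\vartheta_\alpha\sum_{f\to e,\ f\text{ in }\mathcal C}z_f+O(\delta).$$
Since $\vartheta_\alpha b<1$, they are $O(\delta)$. Near the constant $h_\alpha$ the recursion is a contraction. So there is just one admissible law at $\alpha$, and we let $\pi$ be its Markov chain.

Fix a small $\varepsilon_0>0$. If $L_1$ and $n_0$ are large, the inputs of $\mathcal D^+$ under $x^1$ and $x^2$ have deficit at most $2h_\beta\vartheta_\beta^{L_1-1}+o(1)\le\varepsilon_0$. As these laws are maximal on $\mathcal D^+$, they are at least $h_\beta-\varepsilon_0$ on all its edges.

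We claim that $\nu_{x^i}\ge\pi^g$ for an allowed choice of $g$ at $\alpha$. For constant $g$, comparison of the kernels (2.2) shows that it suffices to have
$$h_\beta-\varepsilon_0-h_\alpha-g\ge|\beta-\alpha|.\tag{4.2}$$

- In case (a), take $g=0$. Since $(\partial_\beta+\partial_x)\varphi_\beta(x)=\tanh(x+\beta)$ and $d\tanh(h+\beta)>1$, implicit differentiation gives $dh_\beta/d\beta>1$. So (4.2) holds for small $\varepsilon_0$.
- In case (b), take $g=-(|h_\beta-h_\alpha|+|\beta-\alpha|+\varepsilon_0)$. This is allowed if $\delta(\beta,d)$ and $\varepsilon_0$ are small, because $(\varepsilon,L)$ is locally uniform.
- In case (c), take the random fields. The number $q_0$ can be fixed for all large $\alpha$. Under $\nu_{x^i}$, a spin above $\mathcal D^+$ is minus, given its parent, with probability at most $(1+e^{2(h_\beta-\varepsilon_0-\beta)})^{-1}$. This is at most $q_0$ for $\beta\ge\beta_1(d)$. So $\nu_{x^i}$ dominates the corresponding product measure there, and hence $\pi^g$.

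Thus $\nu_{x^1}$, $\nu_{x^2}$ and $\pi$ all lie between $\pi^g$ and its mirror image built on $\mathcal D^-$. By Lemma 4.4 both bounds converge to $\pi$ under the dynamics.

The fixed configuration which is plus above $\mathcal D^+$ and minus elsewhere lies between any samples of the two bounds. By monotonicity, the process from each of our three initial laws agrees at a given vertex with the process from this configuration, with probability tending to one. This proves (iv). ∎

## 5 Conclusion and final remarks

We have shown that the large-time loss of Gibbsianness of the free state, known for independent spin flips, holds for every heating dynamics on every Cayley tree of order at least two. At low initial temperatures it holds for every cooling dynamics as well. The reason is that a Gibbsian evolved measure must retain the free energy differences between suitable initial states, which the dynamics erases.

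The free state enters through the fact that every boundary law is accessible from it. This fails for the plus and minus states, in agreement with their recovery at $\alpha=0$ [8].

Some questions remain open. Our proof is indirect: it gives no explicit transition time, and does not decide whether all configurations are bad, as they are at $\alpha=0$. We expect Theorem 3.1 to hold for all $\alpha\ne\beta$ whenever $\beta>\beta_c$, but we have not proved it for strong cooling from moderate $\beta$. Theorem 3.3 holds there too, so what is missing is a version of Proposition 3.4. A quench from $\beta\le\beta_c$ needs a different idea, since there is then only one initial Gibbs state.

## 6 Appendix: The influence of distant spins

We prove (3.1), in the setting that follows Lemma 3.5.

For $y$ behind $e$, let $L_y:X_y\to X_e$ be the composition of the maps $T_{\eta_v}$ along the path from $y$ to $e$, with the messages $M_f(\eta)$ in all side arguments. This linear map does not depend on $\eta|_{H_y}$. Let $z_y$ be the value of $\ell_e\circ L_y$ at the normalised message $M_y^{x^0}$.

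By the symmetry of $Z_a$, the functional $\ell_e\circ L_y$ is a multiple of $\langle\cdot,N\rangle$ for some $N\in K_{\bar y}$. Lemma 2.2 therefore gives, uniformly in the depth,
$$cz_y\le\ell_e(L_yP)\le Cz_y\quad(P\in K_y),\qquad|\ell_e(L_yu)|\le Cz_y\|u\|.\tag{6.1}$$

Let $D_y:\ker\ell_y\to\ker\ell_e$ be the derivative of $P\mapsto L_yP/\ell_e(L_yP)$ at $M_y(\eta)$, and put
$$A_n=\sup_{e,\eta}\sum_{|y|=n}\|D_y\|.$$
By the chain rule, $A_{n+k}\le A_nA_k$. By Lemma 2.2, the maps $L_y/z_y$ of depth four form a norm-compact family of compact operators. In particular, the $D_y$ of depth four send unit balls into a fixed compact set $\mathcal K$.

**Lemma 6.1.** $\lim A_n^{1/n}\le1$.

**Proof.** Suppose the limit is $r>1$. Choose $1<r_1<r<r_2<r_1^2$, so that $A_k\le Cr_2^k$. Since $A_n/r_1^n\to\infty$, there are arbitrarily large $n$ with
$$A_k\le r_1^{k-n}A_n\qquad(k\le n).\tag{6.2}$$
Fix such an $n$. We first show that actual messages can excite this growth.

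Choose finitely many unit functionals $\chi_1,\dots,\chi_J$ with $\|w\|\le\max_j|\chi_j(w)|+1/(2d^4)$ on $\mathcal K$. Apply this to the four steps of $D_y$ nearest to $e$, and use $A_{n-4}\le A_n$. We obtain $e$, $\eta$ and $\chi=\chi_j$ with
$$\sum_{|y|=n}\|\chi D_y\|\ge A_n/(4J).$$

The increasing union of the sets $m(K_z-K_z)$ is dense in $\ker\ell_z$. So $\mathcal K$ lies within $1/(8Jd^4)$ of these sets for one fixed $m$. Apply this to the four steps of $D_y$ nearest to $y$. We obtain $P_z,P_z'\in K_z$, for the edges $z$ of depth $n-4$, with
$$\sum_z\chi D_z(P_z-P'_z)\ge cA_n,\tag{6.3}$$
where $c$ does not depend on $n$.

Now run the recursion from the inputs $M_z(\eta)+\tau(P_z-M_z(\eta))\in K_z$, where $\tau=\epsilon/A_n$ and $\epsilon$ is small. Let $E_k$ be the largest deviation from the messages $M_f(\eta)$ after $k$ steps. The maps $F_a$ have bounded second derivatives on the sets $K_f$. So the deviation after $k$ steps is its linear approximation, of norm at most $C\tau A_k$, plus an error of at most
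$$C\sum_{j<k}A_{k-1-j}E_j^2.$$
By (6.2) and $r_2<r_1^2$, induction on $k$ shows for small $\epsilon$ that $E_k\le2C\epsilon r_1^{k-n}$, and that the error is at most $C'\epsilon^2r_1^{k-n}$.

The same holds with $P'_z$ in place of $P_z$. By (6.3), the two outputs at $e$ differ by at least $c\epsilon-2C'\epsilon^2$. For fixed small $\epsilon$ and arbitrarily large $n$, this contradicts Lemma 3.5. ∎

This leaves open the marginal case, where the growth rate is exactly one. Screening removes it.

Let $W_e$ be the Banach space of bounded alternating bilinear forms on $X_e$. For $\omega\in W_e$ put
$$\omega_y(u,u')=z_y^{-2}\,\omega(L_yu,L_yu').$$
These forms depend continuously on $\eta$ outside $H_y$, and not on $\eta|_{H_y}$. They have three further properties.

(W1) If $y'$ lies behind $y$, then $\omega_{y'}$ equals $(\omega_y)_{y'}$ times a factor in $[1/C,C]$. This follows from (6.1).

(W2) $\sum_{|y|=n}\|\omega_y\|\le A'_n\|\omega\|$, where $A'_n$ grows subexponentially. Indeed, $L_yu/\ell_e(L_yM_y)$ is the sum of $D_y(u-\ell_y(u)M_y)$ and a bounded multiple of $M_e$. Since $\omega$ is alternating, $\|\omega_y\|\le C(\|D_y\|+\|D_y\|^2)\|\omega\|$, and Lemma 6.1 applies.

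(W3) The forms $\omega_y$ with $|y|=4$ and $\|\omega\|\le2$ lie in a fixed compact set. This follows from the Arzelà–Ascoli theorem.

Under a screening, treat $e$ as open, and call $y$ *reached* if all edges strictly between $y$ and $e$ are open. We compute $\omega_y$ in the screened configuration.

**Lemma 6.2.** *There are finite lists such that, for every $p\in(0,1)$, there are $C$ and $q<1$ with*
$$\mathbb E\sum_{|y|=n,\ y\text{ reached}}\|\omega_y\|\le Cq^n\|\omega\|\qquad\text{for all }e,\ \eta,\ \omega\in W_e.$$

**Proof.** *Step 1: a chain of subspaces.* Call a periodic family $\mathcal N$ of closed subspaces $\mathcal N_e\subset W_e$ *invariant* if $\omega\in\mathcal N_e$ implies $\omega_y\in\mathcal N_y$ for all $\eta$ and $y$. For $\zeta<1$ define the seminorms
$$a_\zeta(\omega,\eta)=\sum_y\zeta^{|y|}\|\omega_y\|,\qquad a_\zeta(\omega)=\max_\eta a_\zeta(\omega,\eta).$$
They are finite by (W2). Let $m_\zeta$ be the supremum of $a_\zeta$ over the unit balls of $\mathcal N$. If $m_\zeta$ stays bounded as $\zeta\uparrow1$, call $\mathcal N$ *terminal*.

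Otherwise, put $a=\lim a_\zeta/m_\zeta$ on $\mathcal N$, along a fixed ultrafilter with $\zeta\uparrow1$. The convergence is uniform on compact sets, and $a\le\|\cdot\|$. By (W1) and (W2), for every $k$ and every $y$,
$$a(\omega_y)\le Ca(\omega),\qquad a(\omega)\le C\sup_\eta\sum_{|y|=k}a(\omega_y).\tag{6.4}$$
The second estimate before the limit, with $k=4$, together with (W3) shows that $a\not\equiv0$. By the first, $\mathcal N'=\ker a$ is invariant. Write $\|\cdot\|_*$ for the quotient norm on $\mathcal N/\mathcal N'$, so that $a\le\|\cdot\|_*$.

Let $b_k$ be the supremum of $\sum_{|y|=k}\|\omega_y\|_*$ over $\eta$ and $\|\omega\|_*\le1$. By (W1), $b_{j+k}\le Cb_jb_k$. By (6.4), $b_k$ stays bounded away from zero. Hence $b_4\ge1/C$. So the compact set in (W3) contains an element of $\mathcal N$ at distance at least $c$ from $\mathcal N'$, where $c$ does not depend on $\mathcal N$.

Start from $\mathcal N^0=W$, and put $\mathcal N^{i+1}=(\mathcal N^i)'$. The elements just found are $c$-separated points of a compact set. So a terminal family is reached after finitely many steps.

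*Step 2: the lists.* Fix a non-terminal family $\mathcal N$ in this chain. For $\omega'\in\mathcal N_e$, let $\eta^{\omega',\zeta}$ maximise $a_\zeta(\omega',\cdot)$. Along the ultrafilter, put
$$\eta^{\omega'}=\lim\eta^{\omega',\zeta},\qquad v_{\omega'}(\omega)=\lim a_\zeta(\omega,\eta^{\omega',\zeta})/m_\zeta.$$
These seminorms satisfy $v_{\omega'}\le a$ and $v_{\omega'}(\omega')=a(\omega')$. They therefore separate the points of $\mathcal N/\mathcal N'$.

By (W3), for every $\epsilon>0$ finitely many of them, say $v_j$, have a sum which is bounded below on the part of the compact set where $\|\cdot\|_*\ge\epsilon$. Using (W1), and taking $\epsilon$ small, we get
$$\|\omega_y\|_*\le\frac1{2d^4}\|\omega_{y^-}\|_*+C\sum_jv_j(\omega_y)\qquad(|y|\ge4),\tag{6.5}$$
where $y^-$ lies four steps closer to $e$. Put the corresponding configurations $\eta^j$ into the lists. Do this for every non-terminal family in the chain, and add the all-plus configuration so that no list is empty.

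*Step 3: summability on each quotient.* Temporarily replace the $\eta^j$ belonging to $\mathcal N$ by their approximations $\eta^{j,\zeta}$. The form $\omega_y$, and the event that $y$ is reached, are independent of whether $y$ is closed and of the list element it receives. The half-trees behind reached closed edges are disjoint. Evaluating $a_\zeta(\omega,\cdot)$ at the screened configuration and using (W1), we obtain for every $n$
$$a_\zeta(\omega)\ge cp\,\mathbb E\sum_{1\le|y|\le n,\ y\text{ reached}}\zeta^{|y|}\sum_ja_\zeta(\omega_y,\eta^{j,\zeta}).$$
Divide by $m_\zeta$ and take the limit. By continuity of $\omega_y$ in the list elements, the true screening satisfies
$$\mathbb E\sum_{y\ne e\text{ reached}}\sum_jv_j(\omega_y)\le(C/p)\,a(\omega)\le(C/p)\|\omega\|_*.$$
Now sum (6.5) over the reached edges of depth at most $n$. The first term on the right is absorbed by the left side. So the numbers
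$$s_k=\mathbb E\sum_{|y|=k,\ y\text{ reached}}\|\omega_y\|_*$$
satisfy $\sum_ks_k\le C\|\omega\|_*$, where $C$ now depends on $p$. On the terminal family the same bound holds for the full norm, by definition.

*Step 4: exponential decay.* Let $\bar s_k$ be the supremum of $s_k$ over $e$, $\eta$ and unit $\omega$. Conditioning on the screening outside $H_y$ and using (W1) gives $s_{k+j}\le C\bar s_js_k$. Since the $\bar s_j$ are bounded, this yields $ns_n\le C\sum_ks_k$. Hence $\bar s_n\to0$, and by submultiplicativity the decay is exponential. This holds on each quotient and on the terminal family.

Finally, suppose that exponential decay holds on $\mathcal N'$. For $\omega\in\mathcal N$, split each $\omega_y$ of depth $k$ into an element of $\mathcal N'$ of norm at most $3\|\omega_y\|$ and a remainder of norm at most $2\|\omega_y\|_*$. Propagate both for $k$ more steps. By (W2), the expected total at depth $2k$ is at most $CA'_kq^k\|\omega\|$ for some $q<1$. This tends to zero, so exponential decay holds on $\mathcal N$. Going up the chain proves the lemma. ∎

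To deduce (3.1), take $\omega(u,u')=\langle u,N\rangle\ell_e(u')-\langle u',N\rangle\ell_e(u)$. Flipping the spin at the tail of $y$ changes $M_y$ to some $M_y'\in K_y$ and leaves $L_y$ unchanged. The resulting change of $\langle M_e,N\rangle$ is
$$\frac{\omega(L_yM'_y,L_yM_y)}{\ell_e(L_yM'_y)\,\ell_e(L_yM_y)}.$$
By (6.1) this is at most $C\|\omega_y\|$ in absolute value. The flip affects the screened configuration only if $y$ is reached, so (3.1) follows from Lemma 6.2.
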